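\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\e}{\varepsilon}
\newcommand{\toD}{\stackrel{\mathcal D}{\longrightarrow}}

\title{An elementary proof of the limit theorems\\ for smoothed monotone regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groeneboom and Jongbloed showed that the kernel smoothed isotonic least squares
estimator is asymptotically normal at rate $n^{2/5}$, and that a residual bootstrap
from an oversmoothed fit reproduces this limit almost surely. We derive both theorems
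from one short argument. Monotonicity places the estimator between two sums with
nonrandom weights, and a line drawn below the cumulative sum diagram shows that these
sums are asymptotically linear. No entropy bounds, strong approximations or
$L_2$-rates are used. For the first theorem, the assumption of sub-Gaussian errors is
reduced to a finite variance.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Suppose that we observe pairs $(X_i,Y_i)$ satisfying
\begin{align}
\label{model}
Y_i=f_0(X_i)+\e_i,\qquad 1\le i\le n,
\end{align}
where $f_0$ is a nondecreasing function on $[0,1]$. The $X_i$ are i.i.d.\ with density
$g$ and distribution function $G$. The $\e_i$ are i.i.d., independent of the $X_i$,
with mean zero and variance $\sigma_0^2\in(0,\infty)$. Within each sample we label the
pairs so that $X_1<\dots<X_n$. Given the design, the relabeled errors are still i.i.d.

The least squares estimator (LSE) $\hat f_n$ minimizes $\sum_i\{Y_i-f(X_i)\}^2$ over
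nondecreasing $f$. Put $S_k=\sum_{i\le k}Y_i$, and let $\hat S$ be the greatest convex
minorant of the cusum diagram $(k,S_k)$, $0\le k\le n$. Then
\begin{align}
\label{LSE}
\hat f_n(X_k)=\hat S_k-\hat S_{k-1}=\max_{u\le k}\,\min_{v\ge k}\,\frac{Y_u+\dots+Y_v}{v-u+1},
\end{align}
see Chapter 1 of \cite{RWD}. We take $\hat f_n$ constant on $[0,X_1]$ and on $[X_n,1]$.
Between design points it may be the usual step function or any other nondecreasing
interpolation.

Groeneboom and Jongbloed \cite{GJ} base confidence intervals for $f_0(t)$ on a kernel
average of $\hat f_n$. Their Theorem 1 gives its normal limit, and their Theorem 2 shows
that a smoothed bootstrap has the same limit. Their proofs use the method of local smooth
functionals of \cite{GJW}. The kernel is replaced by a piecewise constant version adapted
to the jumps of $\hat f_n$, and the remainders are controlled by entropy bounds and an
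$L_2$-rate for $\hat f_n$ from \cite{vdG}. This is done three times: for the estimator,
for its bootstrap version, and for the second derivative of the pilot estimator.

Smoothing the LSE goes back to \cite{Mukerjee} and \cite{Mammen}, and the latter paper
suggests another route. After integration by parts, the smoothed LSE differs from an
ordinary kernel estimator by a weighted average of the gaps $S_k-\hat S_k$, and these can be
bounded by a theorem of Kiefer--Wolfowitz type \cite{KW}. For regression, such theorems are
given in \cite{DT} and, for random designs, in \cite{PW}. The work closest to ours is
\cite{DL}, where this route is carried out for nearly equidistant designs, errors with three
moments, and $|f_0'|$ bounded away from zero on the whole interval. The gaps are bounded there
by Gaussian approximation and localization of the minorant. Their pointwise moments are
studied by similar means in \cite{LM}.

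We keep the integration by parts, but need no Kiefer--Wolfowitz theorem. It is enough to
bound the mean of one gap at a time, and this follows in a few lines from Kingman's
inequality for a random walk with negative drift \cite{Kingman}. The random design is
handled by a shift of the argument. Apart from (\ref{LSE}) and textbook probability, the only
result we quote is the Dvoretzky--Kiefer--Wolfowitz inequality.

Section \ref{sec:SLSE} states the limit theorem and the two lemmas behind it. Section
\ref{sec:boot} treats the bootstrap. All proofs are in Section \ref{sec:app}.

\section{The limit distribution of the smoothed estimator}
\label{sec:SLSE}
As in \cite{GJ}, the kernel $K$ is a symmetric, twice continuously differentiable probability
density with support $[-1,1]$, and $K_h(u)=h^{-1}K(u/h)$. The smoothed least squares
estimator (SLSE) is
\begin{align}
\label{SLSE}
\tilde f_{nh}(y)=\int K_h(y-x)\,\hat f_n(x)\,dx,\qquad y\in[h,1-h].
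\end{align}

\begin{theorem}
\label{th:limit}
In model (\ref{model}), let $g$ be continuous and positive on $[0,1]$, with a bounded
continuous derivative on $(0,1)$. Let $f_0$ be continuous and nondecreasing on $[0,1]$ and
twice differentiable near $t\in(0,1)$, with $f_0'(t)>0$ and $f_0''$ continuous at $t$.
If $h\sim cn^{-1/5}$ for some $c>0$, then
\begin{align*}
n^{2/5}\bigl\{\tilde f_{nh}(t)-f_0(t)\bigr\}\toD N(\beta,\sigma^2),
\end{align*}
where
\begin{align}
\label{beta_sigma}
\beta=\tfrac12c^2f_0''(t)\int u^2K(u)\,du,\qquad
\sigma^2=\frac{\sigma_0^2}{c\,g(t)}\int K(u)^2\,du .
\end{align}
If $f_0''(t)\ne0$, the asymptotic mean squared error $\beta^2+\sigma^2$ is smallest for
\begin{align*}
c^5=\frac{\sigma_0^2\int K(u)^2\,du}{g(t)\bigl\{f_0''(t)\int u^2K(u)\,du\bigr\}^2}\,.
\end{align*}
\end{theorem}

\begin{remark}
This is Theorem 1 of \cite{GJ}, without the assumption that the errors are sub-Gaussian.
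\end{remark}

The proof runs as follows. Written as a weighted sum of the fitted values, (\ref{SLSE}) has
weights that depend on the random spacings of the design, and these are too irregular for
summation by parts. We therefore use the nonrandom cells
\begin{align*}
I_i=\Bigl(G^{-1}\bigl(\tfrac{i-1}n\bigr),\,G^{-1}\bigl(\tfrac in\bigr)\Bigr],\qquad 1\le i\le n,
\end{align*}
which have $G$-measure $1/n$ and length $O(1/n)$, and the Gasser--M\"uller type sums \cite{GM}
\begin{align}
\label{def_T}
T(s)=\sum_{i=1}^n w_i(s)\hat f_n(X_i),\qquad w_i(s)=\int_{I_i}K_h(s-x)\,dx .
\end{align}
If each $X_i$ is within $\eta$ of all points of its cell, monotonicity of $\hat f_n$ gives
\begin{align}
\label{sandwich}
T(t-\eta)\le\tilde f_{nh}(t)\le T(t+\eta).
\end{align}
We can take $\eta$ of order $n^{-1/2}\log n$, which is too small to affect the limit.

Next, we replace $\hat f_n(X_i)$ by $Y_i$ in (\ref{def_T}). The error is expressed in the gaps
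\begin{align*}
D_k=S_k-\hat S_k\ge0,\qquad D_0=D_n=0,\qquad D_i-D_{i-1}=Y_i-\hat f_n(X_i).
\end{align*}
The following finite sample bound is all we need to know about them.

\begin{lemma}
\label{lem:gap}
Let $Y_i=\theta_i+e_i$, $1\le i\le n$, where the $\theta_i$ are constants and the $e_i$ are
i.i.d.\ with mean zero and variance $\tau^2<\infty$. Let $k$ be an index such that
$\theta_i\le\theta_k\le\theta_j$ whenever $i\le k\le j$. For $\delta>0$, let $N$ be the number
of indices $i$ with $|\theta_i-\theta_k|<\delta$. Then
\begin{align*}
\E D_k\le(N+1)\,\delta+\tau^2/\delta .
\end{align*}
\end{lemma}

With $\delta=n^{-1/3}$ this gives $\E D_k=O(n^{1/3})$ for the design points near $t$. The
weights have total variation $O(1/(nh))$, so the replacement costs $O_p(n^{-7/15})$, which is
$o_p(n^{-2/5})$. What remains is a sum of independent variables.

Nothing in this argument requires the regression function or the error distribution to stay
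fixed as $n$ grows. We state its outcome in a form that also covers the bootstrap.

\begin{lemma}
\label{lem:array}
Let $g$, $f_0$, $t$ and $h$ be as in Theorem \ref{th:limit}. For each $n$, let $\tilde f_{nh}$
be the SLSE computed from
\begin{align*}
Y_i=f_n(x_i)+e_i,\qquad 1\le i\le n,
\end{align*}
where the points $x_1<\dots<x_n$ in $[0,1]$ and the function $f_n$ are nonrandom, and the $e_i$
are i.i.d. All of these may depend on $n$. Assume:
\begin{enumerate}
\item[(A)] $|x_i-x|\le\eta$ for all $i$ and all $x\in I_i$, where $\eta=\eta_n=o(n^{-2/5})$.
\item[(B)] $f_n\to f_0$ uniformly on $[0,1]$. For large $n$, $f_n$ is twice differentiable on a
fixed neighborhood of $t$, and $f_n^{(j)}(y)\to f_0^{(j)}(t)$ for $j=1,2$, as $n\to\infty$ and
$y\to t$ jointly.
\item[(C)] $\E e_1=0$, $\E e_1^2\to\sigma_0^2$, and $\E\,e_1^2 1_{\{|e_1|>n^{1/3}\}}\to0$.
\end{enumerate}
Then $n^{2/5}\{\tilde f_{nh}(t)-f_n(t)\}\toD N(\beta,\sigma^2)$, with $\beta$ and $\sigma^2$ as
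in (\ref{beta_sigma}).
\end{lemma}

\section{Consistency of the smoothed bootstrap}
\label{sec:boot}
The bootstrap of \cite{GJ} resamples around an oversmoothed pilot estimator $\tilde f_{nh_0}$,
an idea due to \cite{HM}. On $[h_0,1-h_0]$ the pilot is given by (\ref{SLSE}). On $[0,h_0)$ and
on $(1-h_0,1]$ it is continued by its quadratic Taylor polynomials at $h_0$ and at $1-h_0$,
respectively.\footnote{In the formula for the right boundary in \cite{GJ}, the constant term is
printed as $\tilde f_{nh}(h)$. We read this as $\tilde f_{nh}(1-h)$, in agreement with the text
there.} It need not be monotone near the boundary, and Lemma \ref{lem:array} does not ask it to be.

Form the residuals and their centered versions,
\begin{align*}
E_i=Y_i-\tilde f_{nh_0}(X_i),\qquad \tilde E_i=E_i-n^{-1}\sum_{j=1}^nE_j .
\end{align*}
Draw $E_1^*,\dots,E_n^*$ uniformly, with replacement, from $\tilde E_1,\dots,\tilde E_n$. Let
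$\tilde f_{nh}^*$ be the SLSE with bandwidth $h$ computed from the pairs
$(X_i,\tilde f_{nh_0}(X_i)+E_i^*)$. The next result is Theorem 2 of \cite{GJ}.

\begin{theorem}
\label{th:boot}
In addition to the conditions of Theorem \ref{th:limit}, suppose that the $\e_i$ are
sub-Gaussian and that $h_0\sim c'n^{-1/9}$ for some $c'>0$. Then, for almost every sequence of
observations, conditionally on the first $n$ of them,
\begin{align*}
n^{2/5}\bigl\{\tilde f_{nh}^*(t)-\tilde f_{nh_0}(t)\bigr\}\toD N(\beta,\sigma^2).
\end{align*}
\end{theorem}

Let $Q_p^*$ be the conditional $p$th quantile of $\tilde f_{nh}^*(t)-\tilde f_{nh_0}(t)$. By
Theorem \ref{th:boot}, $n^{2/5}Q_p^*$ converges almost surely to the $p$th quantile of
$N(\beta,\sigma^2)$. So, by Theorem \ref{th:limit}, the interval
\begin{align*}
\bigl(\tilde f_{nh}(t)-Q^*_{1-\alpha/2},\ \tilde f_{nh}(t)-Q^*_{\alpha/2}\bigr)
\end{align*}
contains $f_0(t)$ with probability tending to $1-\alpha$.

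Given the data, the bootstrap sample has the form considered in Lemma \ref{lem:array}. The only
condition that takes some work is (B).

\begin{lemma}
\label{lem:pilot}
Under the conditions of Theorem \ref{th:boot}, the functions $f_n=\tilde f_{nh_0}$ satisfy (B)
almost surely.
\end{lemma}

The reason is that two differentiations cost only a factor $h_0^{-2}\asymp n^{2/9}$, while the
max--min formula in (\ref{LSE}) shows that $\hat f_n-f_0=O(n^{-1/3}\log n)$ near $t$.

\begin{remark}
Lemma \ref{lem:pilot} contains an almost sure version of Lemma 1 in \cite{GJ}. The only
properties of $h_0$ used in its proof, and hence in that of Theorem \ref{th:boot}, are $h_0\to0$
and $h_0^{-2}n^{-1/3}\log n\to0$.
\end{remark}

\section{Conclusion}
\label{sec:concl}
Both limit theorems of \cite{GJ} are cases of Lemma \ref{lem:array}. Its proof uses two
properties of the LSE: it is monotone, and its cumulative sums lie between the cusum diagram and
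any line below that diagram. The first gives (\ref{sandwich}) and the second gives Lemma
\ref{lem:gap}. The jumps of the LSE play no role, and its rate of convergence enters only
through the pilot estimator. Summation by parts, Kingman's inequality and the max--min bound are
known tools. The contribution of this note is to use Lemma \ref{lem:gap} and (\ref{sandwich}) in
place of the empirical process arguments.

\section{Appendix}
\label{sec:app}
We first record two almost sure bounds. Let $\G_n$ be the empirical distribution function of the
$X_i$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} states that
$\Prob(\sup|\G_n-G|>\lambda)\le2e^{-2n\lambda^2}$ for all $\lambda>0$. By the Borel--Cantelli
lemma, almost surely for all large $n$,
\begin{align}
\label{DKW}
\sup_x|\G_n(x)-G(x)|\le n^{-1/2}\log n .
\end{align}
If the errors are sub-Gaussian, that is, $\E e^{\lambda\e_1}\le e^{\kappa\lambda^2/2}$ for some
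$\kappa>0$ and all real $\lambda$, then also, almost surely for all large $n$,
\begin{align}
\label{blocks}
|\e_u+\dots+\e_v|\le\sqrt{v-u+1}\,\log n,\qquad 1\le u\le v\le n .
\end{align}
Indeed, each of these at most $n^2$ inequalities fails with probability at most
$2e^{-(\log n)^2/(2\kappa)}$, and the Borel--Cantelli lemma applies again.

\begin{proof}[Proof of Theorem \ref{th:limit}]
Condition on the whole design sequence. For $x\in I_i$ we have $|G(x)-\G_n(X_i)|\le1/n$. So, by
(\ref{DKW}), the points $x_i=X_i$ almost surely satisfy (A), with
$\eta=2n^{-1/2}\log n/\min g$ for large $n$. Conditions (B) and (C) hold for $f_n=f_0$ and
$e_i=\e_i$. By Lemma \ref{lem:array}, the conditional distribution function of
$n^{2/5}\{\tilde f_{nh}(t)-f_0(t)\}$ converges almost surely to that of $N(\beta,\sigma^2)$. Take
expectations and use dominated convergence. The optimal $c$ is found by differentiating
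$\beta^2+\sigma^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
We start with the form of Kingman's inequality \cite{Kingman} that we need, and its usual proof.
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with mean zero and variance $\tau^2$, and put
$M_m=\max_{0\le j\le m}\sum_{i=1}^j(\xi_i-\delta)$. Then
$0\le M_m\le M_{m+1}=(\xi_1-\delta+M_m')^+$, where $M_m'$ is a copy of $M_m$ independent of
$\xi_1$. Hence
\begin{align*}
\E M_m^2\le\E(\xi_1-\delta+M_m')^2=\E M_m^2-2\delta\,\E M_m+\tau^2+\delta^2 ,
\end{align*}
and therefore
\begin{align}
\label{kingman}
\E M_m\le(\tau^2+\delta^2)/(2\delta).
\end{align}

Now let $R=\max_{0\le j\le n}\{S_k+(j-k)\theta_k-S_j\}$. The line
$j\mapsto S_k+(j-k)\theta_k-R$ lies below the cusum diagram, hence below its greatest convex
minorant. At $j=k$ this says that $D_k\le R$. By the assumption on $k$, the expression in braces
equals
\begin{align*}
\sum_{i=k+1}^j\bigl(-e_i-|\theta_i-\theta_k|\bigr)\quad\text{if }j\ge k,\qquad\quad
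\sum_{i=j+1}^k\bigl(e_i-|\theta_i-\theta_k|\bigr)\quad\text{if }j\le k .
\end{align*}
Replacing each $|\theta_i-\theta_k|$ by $\delta$ lowers these sums by at most $N\delta$. So
\begin{align*}
D_k\le N\delta+\max_{k\le j\le n}\sum_{i=k+1}^j(-e_i-\delta)
+\max_{0\le j\le k}\sum_{i=j+1}^k(e_i-\delta),
\end{align*}
both maxima being nonnegative. Apply (\ref{kingman}) to each of them.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:array}]
Throughout, $n$ is large. By (B), there are constants $\rho,a,a'>0$ such that $a\le f_n'\le a'$
on $J=[t-\rho,t+\rho]\subset(0,1)$. Define $T$ by (\ref{def_T}), with $x_i$ in place of $X_i$.

\medskip\noindent
\emph{The shift.} Let $\bar f_n$ be the step function equal to $\hat f_n(x_i)$ on $I_i$, so that
$T(s)=\int K_h(s-x)\bar f_n(x)\,dx$. By (A), $x+\eta\in I_i$ implies $x_i\ge x$, and
$x-\eta\in I_i$ implies $x_i\le x$. Since $\hat f_n$ is nondecreasing,
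\begin{align*}
\bar f_n(x-\eta)\le\hat f_n(x)\le\bar f_n(x+\eta),\qquad |x-t|\le h .
\end{align*}
Integrating against $K_h(t-x)\ge0$ gives (\ref{sandwich}). The distribution function of
$\tilde f_{nh}(t)$ thus lies between those of $T(t+\eta)$ and $T(t-\eta)$. It suffices to show
that, for $s=t+\eta$ and for $s=t-\eta$,
\begin{align}
\label{goal}
n^{2/5}\{T(s)-f_n(t)\}\toD N(\beta,\sigma^2).
\end{align}

\medskip\noindent
\emph{The weights.} Write $w_i=w_i(s)$ and $\psi(x)=K_h(s-x)/g(x)$. This function vanishes
outside $[s-h,s+h]$, and $\psi=O(h^{-1})$ and $\psi'=O(h^{-2})$ uniformly. By the mean value
theorem, $w_i=\int_{I_i}\psi\,dG=\psi(z_i)/n$ for some $z_i$ in the closure of $I_i$. Hence
\begin{align}
\label{variation}
\max_iw_i=O\Bigl(\frac1{nh}\Bigr),\qquad
\sum_{k=1}^{n-1}|w_k-w_{k+1}|\le\frac1n\int|\psi'(x)|\,dx=O\Bigl(\frac1{nh}\Bigr).
\end{align}
Since $\psi(z_i)=\psi(x)+O(n^{-1}h^{-2})$ for $x\in I_i$, we also have
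\begin{align}
\label{squares}
nh\sum_{i=1}^nw_i^2=h\int\psi(x)K_h(s-x)\,dx+O\Bigl(\frac1{nh}\Bigr)
\longrightarrow\frac1{g(t)}\int K(u)^2\,du .
\end{align}
Substituting $\hat f_n(x_i)=Y_i-(D_i-D_{i-1})$ and summing by parts, we get
\begin{align}
\label{three}
T(s)=\sum_{i=1}^nw_if_n(x_i)+\sum_{i=1}^nw_ie_i-\sum_{k=1}^{n-1}(w_k-w_{k+1})D_k .
\end{align}
We take the three sums in turn.

\medskip\noindent
\emph{The bias.} If $x\in I_i$ and $|x-s|\le h$, then $x_i$ and $x+t-s$ lie in $J$, at distance
at most $2\eta$. So the first sum in (\ref{three}) equals
\begin{align*}
\int K(u)f_n(t-hu)\,du+O(\eta)=f_n(t)+\beta n^{-2/5}+o(n^{-2/5}),
\end{align*}
by Taylor's formula, (B) and the symmetry of $K$.

\medskip\noindent
\emph{The noise.} By (\ref{squares}) and (C), the variance of $n^{2/5}\sum_iw_ie_i$ tends to
$\sigma^2$. By (\ref{variation}), $n^{2/5}\max_iw_i=O(n^{-2/5})=o(n^{-1/3})$, so the last part
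of (C) implies Lindeberg's condition. Hence $n^{2/5}\sum_iw_ie_i\toD N(0,\sigma^2)$.

\medskip\noindent
\emph{The gaps.} If $w_k\ne w_{k+1}$, then $I_k$ or $I_{k+1}$ meets $[s-h,s+h]$, so
$|x_k-t|\le2h$. For such $k$ we apply Lemma \ref{lem:gap} with $\theta_i=f_n(x_i)$ and
$\delta=n^{-1/3}$. For $x_i\in J$, the difference $\theta_i-\theta_k$ has the sign of $i-k$ and
absolute value at least $a|x_i-x_k|$. For $x_i>t+\rho$, uniform convergence to the nondecreasing
function $f_0$ gives, uniformly in $i$ and $k$,
\begin{align*}
\theta_i-\theta_k\ge f_0(t+\rho)-f_0(t)-o(1)>\delta ,
\end{align*}
where we use $f_0'(t)>0$. In the same way, $\theta_k-\theta_i>\delta$ for $x_i<t-\rho$.

Thus the hypothesis of Lemma \ref{lem:gap} holds, and every $i$ counted by $N$ has
$|x_i-x_k|<\delta/a$. By (A), the corresponding cells lie in an interval of length
$2(\delta/a+\eta)$, so
\begin{align*}
N\le2n(\delta/a+\eta)\max g=O(n^{2/3}).
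\end{align*}
We conclude that $\E D_k=O(n^{1/3})$, uniformly in these $k$. By (\ref{variation}), the last sum
in (\ref{three}) has expected absolute value
\begin{align*}
O\bigl(n^{1/3}/(nh)\bigr)=O(n^{-7/15})=o(n^{-2/5}).
\end{align*}
This proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:boot}]
Fix a sequence of observations for which (\ref{DKW}), (\ref{blocks}) and the conclusion of Lemma
\ref{lem:pilot} hold, and for which $\bar\e=n^{-1}\sum_i\e_i\to0$ and
$n^{-1}\sum_i\e_i^2\to\sigma_0^2$. Almost every sequence qualifies. We apply Lemma
\ref{lem:array} with $x_i=X_i$, $f_n=\tilde f_{nh_0}$ and $e_i=E_i^*$. Condition (A) was checked
in the proof of Theorem \ref{th:limit}, and (B) is Lemma \ref{lem:pilot}. For (C), note that
\begin{align*}
\max_i|\tilde E_i-\e_i|\le2\sup_{[0,1]}|\tilde f_{nh_0}-f_0|+|\bar\e|\longrightarrow0 .
\end{align*}
So $E_1^*$ has mean zero and variance $n^{-1}\sum_i\tilde E_i^2\to\sigma_0^2$. By (\ref{blocks})
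with $u=v$, also $|E_1^*|\le\log n+1<n^{1/3}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pilot}]
Fix a sequence of observations satisfying (\ref{DKW}) and (\ref{blocks}). The max--min formula in
(\ref{LSE}) and the monotonicity of $f_0$ give the standard bounds
\begin{align}
\label{minmax}
f_0(X_u)-\frac{\log n}{\sqrt{k-u+1}}\le\hat f_n(X_k)\le f_0(X_v)+\frac{\log n}{\sqrt{v-k+1}},
\qquad u\le k\le v .
\end{align}
Taking $u=k=v$ shows that $\sup|\hat f_n|=O(\log n)$.

Put $b=n^{-1/3}$. By (\ref{DKW}), each subinterval of $[0,1]$ of length $b$ contains at least
$\frac12n^{2/3}\min g$ design points. Apply the upper bound in (\ref{minmax}) with $X_k,X_v$ the
first and last design points in $[x,x+b]$, and the lower bound with $X_u,X_k$ the first and last
in $[x-b,x]$. As $\hat f_n$ is nondecreasing, we find, uniformly in $x\in[b,1-b]$,
\begin{align}
\label{rate}
f_0(x-b)-O(b\log n)\le\hat f_n(x)\le f_0(x+b)+O(b\log n).
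\end{align}
Moreover, differentiation of (\ref{SLSE}) gives, for $y\in[h_0,1-h_0]$ and $j=0,1,2$,
\begin{align}
\label{derivs}
h_0^j\,\tilde f_{nh_0}^{(j)}(y)=\int K^{(j)}(u)\,\hat f_n(y-h_0u)\,du .
\end{align}

Near $t$, both $f_0$ and $f_0'$ are Lipschitz. So (\ref{rate}) yields $\hat f_n-f_0=O(b\log n)$
uniformly on a fixed neighborhood of $t$. Replace $\hat f_n$ by $f_0$ in (\ref{derivs}) and
integrate by parts. For $j=1,2$ and $y$ near $t$ we obtain
\begin{align*}
\tilde f_{nh_0}^{(j)}(y)=\int K(u)f_0^{(j)}(y-h_0u)\,du+O\bigl(h_0^{-2}b\log n\bigr).
\end{align*}
The remainder is $O(n^{-1/9}\log n)$, and the integral tends to $f_0^{(j)}(t)$ as $n\to\infty$
and $y\to t$. This is the second part of (B).

For the first part, we claim that, uniformly in $y\in[h_0,1-h_0]$,
\begin{align*}
\int_{-1}^1\bigl|\hat f_n(y-h_0u)-f_0(y)\bigr|\,du\longrightarrow0 .
\end{align*}
Where $y-h_0u\in[b,1-b]$, the integrand tends to zero uniformly, by (\ref{rate}) and the uniform
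continuity of $f_0$. The remaining $u$ form a set of measure at most $2b/h_0$, and contribute
$O(h_0^{-1}b\log n)=o(1)$. This proves the claim. Since $\int K=1$ and $\int K'=\int K''=0$, it
follows from (\ref{derivs}) that
\begin{align*}
\tilde f_{nh_0}-f_0\to0,\qquad h_0\,\tilde f_{nh_0}'\to0,\qquad h_0^2\,\tilde f_{nh_0}''\to0,
\end{align*}
uniformly on $[h_0,1-h_0]$. The Taylor polynomials that define the pilot on the two boundary
intervals therefore equal $f_0(h_0)+o(1)$ and $f_0(1-h_0)+o(1)$ there, uniformly. By the
continuity of $f_0$, we have $\tilde f_{nh_0}\to f_0$ uniformly on $[0,1]$.
\end{proof}

\end{document}
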